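\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cg}{{\mathcal G}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\FIM}{\mathrm{FIM}}
\newcommand{\Lab}{L^{\mathrm{ab}}_K}

\begin{document}

\title[Exchange rings and tame separated graph algebras]{Exchange rings and tame separated graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebra of a free inverse monoid of rank at least two has no homomorphism to an exchange ring which preserves the monoid of finitely generated projective modules. The same holds for the tame Leavitt algebras of type $(m,n)$ with $m,n\geq 2$. Thus the localization theorem of Ara and Goodearl does not extend to the algebras of Ara and Exel in general.
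\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
For three decades, the study of direct sum decompositions over von Neumann regular rings and exchange rings has been guided by the monoid $V(R)$ of isomorphism classes of finitely generated projective modules \cite{Goodearl} \cite{AGOP} \cite{Ara}. For these rings $V(R)$ is a conical refinement monoid, and the {\em realization problem} asks which conical refinement monoids occur. Wehrung~\cite{Wehrung} found one of cardinality $\aleph_2$ which comes from no regular ring. The countable case is open; see \cite{ABCPV} for a recent account.

\vspace{0.1cm}

The principal method for realizing a monoid has two steps.

The first step is to find an algebra of combinatorial nature with the right monoid. Ara and Exel~\cite{AE} carried it out in great generality. To a finite bipartite separated graph $(E,C)$ and a field $K$ they attach the {\em tame} algebra $\Lab(E,C)$, which is the crossed product of a partial action of a free group on a zero-dimensional compact space. Its monoid always has refinement, and every finitely generated conical monoid embeds in a monoid of this form. These algebras are seldom exchange rings: Lolk~\cite{Lolk} determined when they are, and showed that their monoid is then separative.

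The second step is to turn the algebra into a regular or exchange ring, by universal localization, without changing its monoid. This was done for graph monoids in \cite{AB} and for finitely generated conical refinement monoids in \cite{ABP}, and the construction was extended further in \cite{ABCPV}. Beyond direct limits of such monoids, the closest result to ours is due to Ara and Goodearl~\cite{AG}. They consider the algebra of the free inverse monoid on one generator, which arises from the Ara--Exel construction, and prove that it has a universal localization which is an exchange ring with the same monoid.

These results raise the following question: {\em does every tame algebra $\Lab(E,C)$ admit a homomorphism to an exchange ring which induces an isomorphism on $V$?} A positive answer would realize all the monoids of \cite{AE} at once. To our knowledge the question was undecided already for the free inverse monoid on two generators.

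\vspace{0.1cm}

We answer it in the negative. Let $\FIM(X)$ denote the free inverse monoid on a set $X$, and $\Lab(m,n)$ the tame algebra of the separated graph of type $(m,n)$ \cite{AEK} \cite{AE}.
\begin{theorem*}[\ref{main}]
Let $K$ be a field and $A$ one of the following algebras:
\begin{itemize}
\item[(i)] $K[\FIM(X)]$, with $|X|\geq 2$;
\item[(ii)] $\Lab(m,n)$, with $m,n\geq 2$;
\item[(iii)] $K[(\mathbb{Z}/2)\wr\Gamma]$, where $\mathrm{char}(K)\neq 2$ and $\Gamma$ has a non-abelian free subgroup.
\end{itemize}
If $\varphi:A\to R$ is a homomorphism to an exchange ring, then the monoid homomorphism $V(\varphi)$ has no left inverse. In particular it is not an isomorphism.
\end{theorem*}
Together with \cite{AG}, this decides the question for all free inverse monoids (corollary~\ref{dichotomy}). The theorem concerns all homomorphisms, not only localizations. It does not settle the realization problem itself, since $V(A)$ could still be the monoid of an exchange ring which receives no suitable homomorphism from $A$.

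The proof reverses the Malcev--Neumann construction, which uses an order on a group to invert elements of the group algebra. We show in theorem~\ref{order} that the inverses present in $R$ determine bi-invariant orders on certain isotropy groups; the sign of an element is read off from an index of Wiener--Hopf type. The exchange property then imposes an Archimedean condition on these orders (proposition~\ref{long}). A computation in ordered free groups (Appendix~\ref{app}), in the spirit of H{\"o}lder's theorem that Archimedean ordered groups are abelian, shows that this condition cannot hold.

\section{Preliminaries}
Rings and their homomorphisms are unital, $K$ is a field and $J(R)$ is the Jacobson radical of $R$. We describe $V(R)$ by equivalence classes $[e]$ of idempotent matrices. For an idempotent $e\in R$, we identify $V(eRe)$ with the submonoid of $V(R)$ formed by the summands of multiples of $[e]$.
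\begin{definition}
A ring $R$ is an {\em exchange ring} if for every $a\in R$ there is an idempotent $e\in aR$ such that $1-e\in(1-a)R$.
\end{definition}
We will use the following properties of an exchange ring $R$; see \cite{Warfield} \cite{Nicholson} for the first three and \cite[1.4]{AGOP} for the last one.
\begin{itemize}
\item[E1)] The quotients of $R$ and its corners $eRe$ are exchange rings.
\item[E2)] If $R\neq 0$ has no idempotents other than $0$ and $1$, then $R$ is local.
\item[E3)] If $aR$ contains no non-zero idempotent, then $a\in J(R)$.
\item[E4)] For every ideal $I$, the natural map $V(R)/V(I)\to V(R/I)$ is an isomorphism. Here $V(I)$ consists of the classes of idempotent matrices with entries in $I$.
\end{itemize}

By a {\em groupoid} $\cg$ we mean a Hausdorff {\'e}tale groupoid whose unit space is compact and zero-dimensional. Its {\em Steinberg algebra} $K\cg$ is the convolution algebra of locally constant, compactly supported functions $\cg\to K$~\cite{Steinberg}. We write $\cg_Y$ for the restriction of $\cg$ to a set $Y$ of units.
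\begin{notation}
For a clopen set $U$ of units, the same letter denotes its characteristic function, which is an idempotent of $K\cg$, and the images of this idempotent in other rings.
\end{notation}
Recall that $U(K\cg)U=K\cg_U$. If $Y$ is closed and invariant, then restriction $K\cg\to K\cg_Y$ is a surjective homomorphism, whose kernel is generated by the clopen sets disjoint from $Y$.
\begin{definition}\label{model}
An {\em exchange model} of $\cg$ consists of an exchange ring $R$, a ring homomorphism $\varphi:K\cg\to R$ and a monoid homomorphism $\rho:V(R)\to V(K\cg)$ such that $\rho[\varphi(U)]=[U]$ for every clopen set $U$ of units.
\end{definition}
In particular, if $R$ is an exchange ring, then any left inverse of $V(\varphi)$ gives an exchange model.
\begin{notation}
Fix an exchange model. For a closed invariant set $Y$, let $\rho_Y$ be the composition of $\rho$ with $V(K\cg)\to V(K\cg_Y)$. Let $I_Y$ be the ideal of $R$ generated by the entries of the idempotent matrices $e$ with $\rho_Y[e]=0$, and put $R_Y=R/I_Y$. An inclusion $Y'\subseteq Y$ induces a surjection $R_Y\to R_{Y'}$. When $Y$ is the closure of the orbit of a unit $x$, we write $R_x$ for $R_Y$.
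\end{notation}
\begin{lemma}\label{restrict}
Let $Y$ be a closed invariant set and $U$ a clopen subset of $Y$.
\begin{itemize}
\item[(1)] $R_Y$ is an exchange model of $\cg_Y$, and $\rho_Y$ sends no non-zero element of $V(R_Y)$ to zero.
\item[(2)] $UR_YU$ is an exchange model of $\cg_U$. If $K\cg_U$ is a domain, then $UR_YU$ is local.
\item[(3)] If $Y$ is the intersection of a decreasing sequence of closed invariant sets $Y_n$, then $R_Y=\mathrm{colim}\,R_{Y_n}$.
\item[(4)] If $a\in R_Y$ vanishes in $R_x$ for all $x$ in a dense subset of $Y$, then $a\in J(R_Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The projective module of an idempotent matrix over $I_Y$ is a quotient, hence a summand, of a finite sum of modules whose classes are killed by $\rho_Y$. Since $V(K\cg_Y)$ is conical, $V(I_Y)=\rho_Y^{-1}(0)$. By E4), $\rho_Y$ descends to $V(R_Y)$ and kills only zero there. The clopen sets disjoint from $Y$ belong to $I_Y$, so $\varphi$ descends as well.

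(2) The map $\rho_Y$ sends summands of multiples of $[U]$ to summands of multiples of $[U]$, which gives the first claim. If $K\cg_U$ is a domain, then $[U]$ is non-zero and is not a sum of two non-zero classes. By (1), the ring $UR_YU$ is then non-zero and has only trivial idempotents, so E2) applies.

(3) A matrix over $K\cg$ which vanishes on $\cg_Y$ vanishes, by compactness, on some $\cg_{Y_n}$. Hence $I_Y=\bigcup_n I_{Y_n}$.

(4) Let $e\in aR_Y$ be an idempotent and write $\rho_Y[e]=[q]$. For $x$ in the dense set, $e$ vanishes in $R_x$, so $q$ vanishes over the orbit of $x$. Thus $q=0$, and $e=0$ by (1). We conclude by E3).
\end{proof}

\section{Configurations}\label{sec:conf}
Let $\Gamma$ be a countable group. In this section we introduce the groupoid to which all our examples will be reduced.
\begin{definition}
A {\em configuration} is a sequence $x=(x^1,x^2,\ldots)$ of subsets of $\Gamma$. The configurations form a compact space $\Omega=\{0,1\}^{\mathbb{N}\times\Gamma}$, on which $\Gamma$ acts on the right by $(x\cdot p)^k=p^{-1}x^k$. The {\em Bernoulli groupoid} $\cb(\Gamma)$ is the transformation groupoid of this action.
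\end{definition}
The algebra $K\cb(\Gamma)$ consists of the finite sums $\sum_g a_g\,g$, with $a_g:\Omega\to K$ locally constant, and $g^{-1}Ug$ is the idempotent of the clopen set $U\cdot g$. We put
$$U_k=\{x\in\Omega \mid 1\in x^k\}\,.$$
From here until the end of section~\ref{sec:pos} we assume that an exchange model $R$ of $\cb(\Gamma)$ is given.
\begin{definition}
Let $x$ be a configuration and $P\subseteq\Gamma$. We say that:
\begin{itemize}
\item[-] $x$ {\em lists} $P$ if $P=x^k$ for some $k$;
\item[-] $P$ is {\em visible} in $x$ if $P=\{p \mid x\cdot p\in U\}$ for some clopen set $U$;
\item[-] $x$ is {\em pointed} if $\{1\}$ is visible in $x$.
\end{itemize}
\end{definition}
The visible sets form a Boolean algebra, which contains the listed sets and is stable under right translations. A visible set $P$ determines the intersection of $U$ with the orbit closure of $x$, and hence an idempotent $e_P\in R_x$. We have
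$$e_P\,g=g\,e_{Pg}\,,\qquad g\in\Gamma\,.$$
\begin{remark}\label{reroot}
We have $R_{x\cdot p}=R_x$, and the idempotent attached to $P$ by $x$ is the one attached to $p^{-1}P$ by $x\cdot p$. Notice also that, by changing terms $x^k$ with $k$ arbitrarily large, we can approximate any configuration by configurations which list a given finite family of sets.
\end{remark}
\begin{remark}\label{space}
Let $x$ be pointed and $\delta=e_{\{1\}}$. The corresponding corner of the Steinberg algebra is $K$, so $\delta R_x\delta$ is local by lemma~\ref{restrict}(2). In particular $\delta\neq 0$. Let $D$ be its residue division ring and
$$S_x=D\otimes_{\delta R_x\delta}\delta R_x\,.$$
This is a left $D$-vector space on which $R_x$ acts on the right, and $\dim S_xe_Q=|Q|$ for every finite set $Q$. Since $e_QR_xe_Q$ is a matrix ring over a local ring, each of its idempotents $E$ satisfies $[E]=(\dim S_xE)[\delta]$.
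\end{remark}
\begin{definition}
A {\em base} is a triple $(H,b,m)$, where $H$ is a free subgroup of $\Gamma$ and $b$ is a configuration fixed by $H$ such that $b^m=H$. For $N\geq m$ we put
$$\Omega_N(b)=\{x \mid x^k=b^k \mbox{ for } k\leq N\},\quad Y_N(b)=\overline{\Omega_N(b)\cdot\Gamma},\quad R_N(b)=U_mR_{Y_N(b)}U_m\,.$$
\end{definition}
For $x\in\Omega_N(b)$ we have $x\cdot p\in U_m$ if and only if $p\in H$. Therefore $U_m\cap Y_N(b)$ is the $H$-invariant set $\Omega_N(b)$. We obtain homomorphisms
$$K[H]\longrightarrow R_N(b)\longrightarrow e_HR_xe_H\,,\qquad x\in\Omega_N(b)\,,$$
the first of which sends $h$ to $U_mh$.
\begin{lemma}\label{local}
The ring $R_\infty(b)=\mathrm{colim}_N\,R_N(b)$ is local.
\end{lemma}
\begin{proof}
Let $Y=\bigcap_NY_N(b)$. Then $U_m\cap Y=\{b\}$, the stabilizer of $b$ is $H$, and $K[H]$ is a domain. Apply parts (2) and (3) of lemma~\ref{restrict}.
\end{proof}

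\section{Causal elements}\label{sec:causal}
In this section we fix a base $(H,b,m)$, an integer $N\geq m$, and elements $g_1,\ldots,g_r$ of $H$, $r\geq 1$, which freely generate a subgroup $H_0$. We assume that
$$f=1+g_1+\cdots+g_r$$
has an inverse $G$ in $R_N(b)$. Our goal is to show that $G$ behaves like a geometric series, after $f$ has been divided by one of its terms.

We make $H$ into a directed forest, with an edge {\em of type $j$} from $p$ to $pg_j$ for all $p$ and $j$. Its components are the cosets $pH_0$. Removing an edge cuts its component in two, and the part containing the target is the {\em half-tree} of this edge.
\begin{definition}
A set $P\subseteq H$ is {\em upper} if $Pg_j\subseteq P$ for all $j$. Its {\em boundary} is then $\partial P=\bigcup_j(P\setminus Pg_j)$. A set $P\subseteq H$ is {\em almost invariant} if it has finite symmetric difference with $Pg$ for each $g\in H_0$.
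\end{definition}
An upper set is almost invariant exactly when its boundary is finite. A half-tree is an upper set whose boundary is a single point. In particular, a configuration which lists a half-tree is pointed.

Let $x\in\Omega_N(b)$ and let $P$ be a visible upper set. Then $e_Pf=e_Pfe_P$, so $e_PGe_P$ is a right inverse of $e_Pfe_P$. Hence
\begin{equation}\label{defect}
E_P=e_P-(e_PGe_P)(e_Pfe_P)=e_PG(e_H-e_P)fe_P
\end{equation}
is an idempotent. The last expression shows that $E_P=E_Pe_{\partial P}$, so $E_P$ is equivalent to the idempotent $e_{\partial P}E_P$ of $e_{\partial P}R_xe_{\partial P}$. Moreover
\begin{equation}\label{equiv}
E_P=0\iff e_Pfe_P \mbox{ is invertible in } e_PR_xe_P\iff e_PG=e_PGe_P\,.
\end{equation}
Indeed, the first condition gives the second by the definition of $E_P$. The second gives the third because $(e_Pfe_P)(e_PG)=e_P$, and the third gives the first by \eqref{defect}.

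\subsection*{The index}
Let $x\in\Omega_N(b)$ be pointed and let $P$ be visible and almost invariant. If $a$ belongs to the group generated by $f$ and $H_0$, then $e_Pa-ae_P$ has finite rank on $S_xe_H$. Thus $e_Pae_P$ acts on $S_xe_P$ with finite-dimensional kernel and cokernel. We put
$$i_x(a,P)=\dim\mathrm{coker}(e_Pae_P)-\dim\ker(e_Pae_P)\,.$$
This index is additive under composition and is unchanged by perturbations of finite rank. We therefore have:
\begin{itemize}
\item[I1)] $i_x(aa',P)=i_x(a,P)+i_x(a',P)$.
\item[I2)] $i_x(a,-)$ is additive on disjoint unions. It vanishes on finite sets and on unions of components.
\item[I3)] $i_x(g,P)=|P\setminus Pg|-|Pg\setminus P|$ for $g\in H_0$. If $P$ is a half-tree of type $j$, this is the exponent sum of $g_j$ in $g$.
\item[I4)] If $P$ is upper, then $[E_P]=i_x(f,P)[\delta]$ and $0\leq i_x(f,P)\leq|\partial P|$.
\end{itemize}
For I4), notice that $e_Pfe_P$ acts injectively with cokernel isomorphic to $S_xE_P$, and use remark~\ref{space}.
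\begin{remark}\label{universal}
For $k>N$, let $X_k$ be the set of those $x\in\Omega_N(b)$ for which $x^k$ is an upper subset of $H$, and let $Y$ be the closure of $X_k\cdot\Gamma$. The relations $U_k=U_kU_m$ and $U_kf=U_kfU_k$ hold in the Steinberg algebra of $Y$, since they hold over a dense set of orbits. Formula \eqref{defect}, with $U_k$ and $U_m$ in place of $e_P$ and $e_H$, thus defines an idempotent $E\in R_Y$. It satisfies $E=EW$, where $W=\bigcup_j(U_k\setminus U_k\cdot g_j)$. For $x\in X_k$ and $P=x^k$, the images of $E$ and $W$ in $R_x$ are $E_P$ and $e_{\partial P}$.
\end{remark}
\begin{lemma}\label{locality}
For each $k>N$ there are an integer $M\geq k$ and a finite set $B\subseteq\Gamma$ with the following property. Let $x,y\in X_k$ be pointed, with $x^k=y^k=P$ and $\partial P$ finite. If $x^j$ and $y^j$ have the same intersection with $(\partial P)B$ for all $j\leq M$, then $i_x(f,P)=i_y(f,P)$.
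\end{lemma}
\begin{proof}
In the notation of remark~\ref{universal}, $\rho_Y[E]$ is a summand of $[W]$. It is therefore the class of an idempotent $q=\sum_ga_g\,g$ of the Steinberg algebra of $Y$ such that $q=WqW$. Choose $M$ and $B$ so that the finitely many functions $a_g$ depend only on the sets $x^j\cap B$, $j\leq M$.

Over the orbit closure of $x$, the corner of the Steinberg algebra cut out by $W$ is the algebra of $\partial P\times\partial P$ matrices over $K$. The image of $q$ has entries $a_{p^{-1}p'}(x\cdot p)$, and by I4) its rank is $i_x(f,P)$. By the choice of $M$ and $B$, the configurations $x$ and $y$ give the same matrix.
\end{proof}
\begin{proposition}\label{constant}
There are $v_1,\ldots,v_r\in\{0,1\}$ such that $i_x(f,P)=v_j$ for every half-tree $P$ of type $j$ and every $x\in\Omega_N(b)$ which lists $P$.
\end{proposition}
\begin{proof}
By I4), the index is $0$ if $E_P=0$ and $1$ otherwise. The group $H$ permutes the half-trees of type $j$ transitively by left translation, so by remark~\ref{reroot} we may fix $P$. Let $x,y\in\Omega_N(b)$ list $P$. They do so in positions larger than $N$, since $P$ is not left $H$-invariant. We will modify $x$ and $y$ using lemma~\ref{locality}, without changing the two indices.

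First, terms of sufficiently large position can be changed at will. We may thus assume that $x^k=y^k=P$ for some $k>N$. Let $M$ and $B$ be associated with $k$, and put $C=(\partial P)B$. Replacing $y^n$ by $(y^n\cap C)\cup(x^n\setminus C)$ for $n\leq M$, we may assume that the first $M$ terms of $x$ and $y$ agree outside the finite set $C$. The later terms are still at our disposal. Let $B'$ be a finite set which works in lemma~\ref{locality} for both positions $M+1$ and $M+2$.

Let $T$ be a ball in the tree $P$, centered at the point of $\partial P$. Each component of $P\setminus T$ is joined to $T$ by one edge. Let $P'$ be the union of the components for which this edge points away from $T$, let $Q$ be the union of the others, and put $P''=H\setminus Q$. Then $P'$ and $P''$ are upper sets with finite boundary. If the radius of $T$ is large enough, then $(\partial P'\cup\partial P'')B'$ is disjoint from $C$.

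Now put $x^{M+1}=y^{M+1}=P'$ and $x^{M+2}=y^{M+2}=P''$, and let all later terms be empty. Since $P=T\sqcup P'\sqcup Q$, property I2) gives
$$i_x(f,P)=i_x(f,P')-i_x(f,P'')\,,$$
and similarly for $y$. By lemma~\ref{locality} the right-hand sides agree.
\end{proof}
\begin{definition}
The element $f$ is {\em causal} if $v_1=\cdots=v_r=0$.
\end{definition}
For each $j$, the element $fg_j^{-1}=1+h_1+\cdots+h_r$ is of the same form as $f$, with respect to the basis of $H_0$ given by $h_j=g_j^{-1}$ and $h_n=g_ng_j^{-1}$ for $n\neq j$.
\begin{proposition}\label{pivot}
There is $s\in\{1,g_1,\ldots,g_r\}$ such that $fs^{-1}$ is causal.
\end{proposition}
\begin{proof}
We may assume that $v_j=1$ for some $j$. Let $v'_1,\ldots,v'_r$ be the numbers associated with $fg_j^{-1}$. For each $n$, choose a half-tree $P_n\subseteq H_0$ of type $n$ in the forest of $h_1,\ldots,h_r$. It is almost invariant. So in the original forest it is a finite disjoint union of points, half-trees and complements in $H_0$ of half-trees. Choose $x\in\Omega_N(b)$ listing $H_0$, the sets $P_n$ and all these half-trees.

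Put $g=g_1^{v_1}\cdots g_r^{v_r}$. By I2), I3) and proposition~\ref{constant} we have $i_x(f,P_n)=i_x(g,P_n)$. Hence $v'_n=i_x(gg_j^{-1},P_n)$, which is the exponent sum of $h_n$ in $gg_j^{-1}$. This gives
$$v'_n=v_n\quad(n\neq j),\qquad v'_j=1-(v_1+\cdots+v_r)\,.$$
Since $v'_j\geq 0$ and $v_j=1$, all the $v'_n$ vanish.
\end{proof}

\subsection*{Properties}
\begin{proposition}\label{triangular}
Suppose that $f$ is causal. If $x\in\Omega_N(b)$ lists an upper set $P$, then $e_PG=e_PGe_P$.
\end{proposition}
\begin{proof}
Call a visible upper set {\em good} if it satisfies this equation. Good sets are stable under finite unions and intersections. Listed half-trees are good by I4) and \eqref{equiv}. Visible unions of components are good, because their idempotents commute with $f$. We may thus assume that $P\neq\emptyset,H$, so that $P=x^k$ with $k>N$.

It is enough to show that the idempotent $E$ of remark~\ref{universal} is zero. By lemma~\ref{restrict}(4), it suffices to find a dense set of $y\in X_k$ for which $y^k$ is good.

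Let $z\in X_k$, put $Q=z^k$ and let $C\subseteq H$ be finite. For $q\in C\cap Q$ and $p\in C\setminus Q$ we choose an upper set $Q_{q,p}$ containing $q$ but not $p$, as follows. If $p$ and $q$ lie in different components, take the component of $q$. Otherwise, since $Q$ is upper, some edge of the geodesic between them points towards $q$, and we take its half-tree. The upper set
$$Q'=\bigcup_{q\in C\cap Q}\ \bigcap_{p\in C\setminus Q}Q_{q,p}$$
(an empty intersection being $H$) has the same intersection with $C$ as $Q$. Let $y$ be obtained from $z$ by replacing $z^k$ with $Q'$ and by listing the sets $Q_{q,p}$ in very large positions. Then $y^k$ is good, and such configurations approximate $z$.
\end{proof}
A set $\Lambda\subseteq H$ is {\em convex} if it contains every directed path whose two ends lie in $\Lambda$. Let $\Lambda^{\uparrow}$ be the smallest upper set containing $\Lambda$. If $\Lambda$ is convex, then $\Lambda^{\uparrow}\setminus\Lambda$ is also upper.
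\begin{corollary}\label{convex}
Suppose that $f$ is causal and $\Lambda$ is convex. If $x\in\Omega_N(b)$ lists $\Lambda^{\uparrow}$ and $\Lambda^{\uparrow}\setminus\Lambda$, then $e_\Lambda Ge_\Lambda$ is the inverse of $e_\Lambda fe_\Lambda$ in $e_\Lambda R_xe_\Lambda$.
\end{corollary}
\begin{proof}
By proposition~\ref{triangular}, both $f$ and $G$ are upper triangular for the partition of $H$ into $H\setminus\Lambda^{\uparrow}$, $\Lambda$ and $\Lambda^{\uparrow}\setminus\Lambda$. Their diagonal blocks are therefore mutually inverse.
\end{proof}

\section{Positive elements}\label{sec:pos}
In this section we attach an order to a base $(H,b,m)$. For $g\in H\setminus\{1\}$ we put
$$L_g^+=\{g^n \mid n\geq 0\},\qquad L_g^-=\{g^n \mid n<0\}\,.$$
\begin{definition}\label{positive}
An element $g\in H\setminus\{1\}$ is {\em positive at level $N$} for $b$, where $N\geq m$, if there is a finite family $\cp$ of subsets of $\Gamma$, containing $L_g^+$ and $L_g^-$, such that:
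\begin{itemize}
\item[P)] for every $x\in\Omega_N(b)$ which lists all members of $\cp$, and for $L=L_g^+$ and $L=L_g^-$, the element $e_L(1+g)e_L$ is invertible in $e_LR_xe_L$.
\end{itemize}
It is {\em positive} if it is positive at some level, and so at all larger levels.
\end{definition}
\begin{theorem}\label{order}
If $H$ has infinite rank, then its positive elements form the positive cone of a total order on $H$ which is invariant under left and right multiplication.
\end{theorem}
\subsection*{Proof of Theorem \ref{order}}
The first lemma needs no assumption on the rank.
\begin{lemma}\label{basic}
Let $g\in H\setminus\{1\}$.
\begin{itemize}
\item[(1)] The elements $g$ and $g^{-1}$ are not both positive.
\item[(2)] If $g$ is positive at level $N$, then so is $pgp^{-1}$ for every $p\in H$.
\item[(3)] If $1+g_1+\cdots+g_r$ is invertible in $R_N(b)$ and causal, then each $g_j$ is positive at level $N$.
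\end{itemize}
\end{lemma}
\begin{proof}
(1) Suppose that they are, and choose $x$ to which both conditions P) apply. Let $e$ be the idempotent of $L_g^+$ and consider the elements $\tau=eg$ and $\tau'=g^{-1}e$ of $eR_xe$. They satisfy $\tau\tau'=e$ and $\tau'\tau=e-\delta$. The element $e+\tau$ is invertible. Since $L^-_{g^{-1}}=L_g^+g$, conjugation by $g$ shows that $e+\tau'$ is invertible too. As $(e+\tau)\tau'=e+\tau'$, the element $\tau'$ is invertible. This forces $\delta=0$, contrary to remark~\ref{space}.

(2) Suppose that $x\in\Omega_N(b)$ lists $pP$ for all $P\in\cp$. Then $x\cdot p\in\Omega_N(b)$ lists the members of $\cp$. By remark~\ref{reroot}, $e_{pL}(1+g)e_{pL}$ is invertible for $L=L_g^{\pm}$. Conjugation by $p$ takes $e_{pL}$ to $e_{pLp^{-1}}$, and $pL_g^{\pm}p^{-1}=L^{\pm}_{pgp^{-1}}$.

(3) The sets $L=L_{g_j}^{\pm}$ are convex, and $e_Lg_ne_L=0$ for $n\neq j$. Apply corollary~\ref{convex}.
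\end{proof}
We call $s$ a {\em least} element of a set $\Sigma\subseteq H$ if $s\in\Sigma$ and $s's^{-1}$ is positive for all other $s'\in\Sigma$. From now on $H$ has infinite rank, and we fix a basis of it.
\begin{lemma}\label{least}
If $g_1,\ldots,g_r$ freely generate a subgroup of $H$, then $\Sigma=\{1,g_1,\ldots,g_r\}$ has a least element.
\end{lemma}
\begin{proof}
Let $f$ be the sum of the elements of $\Sigma$. If $f$ is invertible in $R_\infty(b)$, then it is invertible in some $R_N(b)$, and we conclude by proposition~\ref{pivot} and lemma~\ref{basic}(3).

Otherwise, let $w$ be a basis element which does not occur in the $g_j$. By lemma~\ref{local}, both $f+w$ and $f+w^{-1}$ are invertible. So $\Sigma\cup\{w\}$ and $\Sigma\cup\{w^{-1}\}$ have least elements. If these were $w$ and $w^{-1}$, then both $w^{-1}$ and $w$ would be positive. Hence one of them lies in $\Sigma$.
\end{proof}
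Lemma~\ref{least} applied to $\{1,g\}$, together with lemma~\ref{basic}(1), shows that for $g\neq 1$ exactly one of $g$ and $g^{-1}$ is positive. The positive elements are stable under conjugation by lemma~\ref{basic}(2). It remains to show that $gh$ is positive when $g$ and $h$ are.

If $g$ and $h$ do not commute, then $h$ and $gh$ freely generate a subgroup, so $\{1,h,gh\}$ has a least element. It is not $h$, since $h^{-1}$ is not positive. It is not $gh$, since $h(gh)^{-1}=g^{-1}$ is not positive. It is therefore $1$, and $gh$ is positive.

Suppose now that $g$ and $h$ commute. Notice that $gh\neq 1$. Let $z$ be a basis element which occurs in neither $g$ nor $h$. The inverse of $(zhz^{-1})^{-1}h$ is conjugate to $(z^{-1}hz)^{-1}h$. So we can choose $h'\in\{zhz^{-1},z^{-1}hz\}$ such that $h'^{-1}h$ is positive. The positive elements $g$ and $h'$ do not commute, so $gh'$ is positive. Since $gh'$ involves $z$, it does not commute with $gh=(gh')(h'^{-1}h)$, and so it does not commute with $h'^{-1}h$. By the first case $gh$ is positive. This completes the proof of theorem~\ref{order}.

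\subsection*{Long returns}
We now compare different bases. Let $(F,b,m_0)$ be a base with $F$ of infinite rank, and write $F=F'\ast\langle w\rangle$ with $w\neq 1$. For a subgroup $H\subseteq F'$ and $m>m_0$, let $b_{H,m}$ be obtained from $b$ by replacing $b^m$ with $H$. Then $(H,b_{H,m},m)$ is a base.
\begin{remark}\label{inherit}
For $m_0\leq N<m$ we have $\Omega_m(b_{H,m})\subseteq\Omega_N(b)$. Hence an element of $H$ which is positive at level $N$ for $b$ is positive for $b_{H,m}$.
\end{remark}
\begin{proposition}\label{long}
Let $t,u\in F'$, with $u$ positive for $b$ and $t\notin\langle u\rangle$, and let $N_0\geq m_0$. There are integers $m>N_0$ and $l$ with the following property. If $n\geq l$ is odd and $H\subseteq F'$ is a subgroup such that
$$t\in H\qquad\mbox{and}\qquad H\cap\langle u\rangle=\langle u^n\rangle\,,$$
then $u^nt^{-1}$ is positive for $b_{H,m}$.
\end{proposition}
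\begin{proof}
Replacing $w$ by its inverse if necessary, we assume that $w$ is positive for $b$. Let $f=1+u$ if this element is invertible in $R_\infty(b)$, and $f=1+u+w$ otherwise. By lemma~\ref{local}, $f$ has an inverse $G\in R_N(b)$ for some $N\geq N_0$. Since neither $u^{-1}$ nor $w^{-1}$ is positive, proposition~\ref{pivot} and lemma~\ref{basic}(3) show that $f$ itself is causal. Put
$$m=N+1,\qquad a=U_mGU_m\in R_{Y_N(b)}\,.$$

We first choose $l$. Let $Z_n$ be the set of those $y\in Y_N(b)$ such that $y^m\subseteq y^{m_0}$ and $y^m\cap y^mg=\emptyset$ for every product $g$ of between $1$ and $n-1$ factors from $\{u,w\}$. These sets are closed, invariant and decreasing. Let $Z$ be their intersection. We claim that
\begin{equation}\label{radical}
a-U_m\in J(R_Z)\,.
\end{equation}
If $y\in Z$ and $y^{m_0}=\emptyset$, then $U_m$ vanishes in $R_y$. Every other point of $Z$ is a translate of some $x\in Z\cap\Omega_N(b)$. For such an $x$, no directed path of positive length in the forest of $f$ joins two points of $\Lambda=x^m$. So $\Lambda$ is convex and $e_\Lambda fe_\Lambda=e_\Lambda$. By changing terms of large position, we can approximate $x$ within $Z$ by configurations to which corollary~\ref{convex} applies, and at these configurations $a-U_m$ vanishes. Lemma~\ref{restrict}(4) now gives \eqref{radical}.

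Thus $a$ is invertible in $U_mR_ZU_m$. By lemma~\ref{restrict}(3) it is invertible in $U_mR_{Z_l}U_m$ for some $l$. Put $\sigma=a^{-1}-U_m$. The image of $\sigma$ in $R_Z$ lies in the radical. After enlarging $l$, we may therefore assume that
\begin{equation}\label{two}
W+W\sigma t^{-1}W\ \mbox{ is invertible in }WR_{Z_l}W,\ \mbox{ for }W=U_m\mbox{ and }W=U_m\cap U_{m+1}\,.
\end{equation}

Now let $n$ and $H$ be as in the statement, and put $c=b_{H,m}$ and $Y=Y_m(c)$. The group $H$ contains no $u^j$ with $0<j<n$, and no element in which $w$ has non-zero exponent sum. Hence $Y\subseteq Z_n\subseteq Z_l$. We next identify $\sigma$, modulo $J(R_Y)$, with the first return to $H$ along $u$.

The set $\Lambda=H\langle u\rangle$ is convex in the forest of $f$, because a directed path between two points of $F'$ uses only edges labelled $u$. If $x\in\Omega_m(c)$ lists $\Lambda^{\uparrow}$ and $\Lambda^{\uparrow}\setminus\Lambda$, then by corollary~\ref{convex} $e_\Lambda Ge_\Lambda$ is the inverse of $e_\Lambda(1+u)$. Since $n$ is odd,
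$$e_\Lambda Ge_\Lambda(1+u^n)=e_\Lambda\sum_{j=0}^{n-1}(-u)^j\,.$$
We multiply on both sides by $e_H$, which commutes with $u^n$ and satisfies $e_Hu^je_H=0$ for $0<j<n$. This gives $a(1+u^n)=e_H$ in $R_x$. The translates of these configurations $x$ are dense in $Y$. By lemma~\ref{restrict}(4) we get $a(1+u^n)\equiv U_m$, and so
$$\sigma\equiv U_mu^n \pmod{J(R_Y)}\,.$$

Put $g=u^nt^{-1}\in H\setminus\{1\}$. By \eqref{two}, the element $W(1+g)W$ is invertible in $WR_YW$ for both choices of $W$. The first choice says that $1+g$ is invertible in $R_m(c)$, so section~\ref{sec:causal} applies to it, with base $(H,c,m)$ and $r=1$. For the second choice, take $x\in\Omega_m(c)$ with $x^{m+1}=L_g^+$. We find that the index of $1+g$ on the half-tree $L_g^+$ is zero. By proposition~\ref{constant} the element $1+g$ is causal, and by lemma~\ref{basic}(3) $g$ is positive for $c$.
\end{proof}

\section{Non-existence of exchange models}
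\begin{theorem}\label{bernoulli}
If the countable group $\Gamma$ has a non-abelian free subgroup, then $\cb(\Gamma)$ has no exchange model.
\end{theorem}
\begin{proof}
Suppose that it has one. Choose a free subgroup $F\subseteq\Gamma$ with an infinite basis $w,a_1,a_2,\ldots$, and let $F'=\langle a_1,a_2,\ldots\rangle$. The configuration $b=(F,\emptyset,\emptyset,\ldots)$ gives a base $(F,b,1)$ and so, by theorem~\ref{order}, a bi-invariant order on $F$.

By lemma~\ref{triple} there are elements $t,u,\psi$, freely generating a subgroup of $\langle a_1,a_2,a_3\rangle$, such that $u$ and the three words $\alpha,\beta,\gamma$ of \eqref{words} are positive. Choose $N_0$ such that $\alpha,\beta,\gamma$ are positive at level $N_0$. By lemma~\ref{basic}(2), all their conjugates in $F$ are positive at this same level. Let $m$ and $l$ be given by proposition~\ref{long}, and choose an odd integer $n\geq l$.

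Consider the action of $\langle t,u,\psi\rangle$ on a finite set given by lemma~\ref{product}. Extend it to the free group with basis $t,u,\psi,a_4,a_5,\ldots$ by letting the $a_i$ act trivially. Let $H\subseteq F'$ be the stabilizer of the point $p_n$. It has finite index in a free group of infinite rank, so it has infinite rank. Moreover $t\in H$ and $H\cap\langle u\rangle=\langle u^n\rangle$.

By lemma~\ref{product}, $tu^{-n}$ is a non-empty product of conjugates of $\alpha,\beta,\gamma$, each of which lies in $H$. These factors are positive for $b_{H,m}$ by remark~\ref{inherit}. Hence $tu^{-n}$ is positive for $b_{H,m}$, by theorem~\ref{order}. Its inverse $u^nt^{-1}$ is also positive, by proposition~\ref{long}. This contradicts lemma~\ref{basic}(1).
\end{proof}
\begin{corollary}\label{criterion}
Let $\cg$ be a groupoid. Suppose that there is a closed set $Z$ of units such that:
\begin{itemize}
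\item[C1)] $\cg_Z\simeq\cb(F)$ for a countable non-abelian free group $F$ and
\item[C2)] for some clopen set $U$, the union of the orbits which meet $Z$ intersects $U$ exactly in $Z$.
\end{itemize}
Then $\cg$ has no exchange model.
\end{corollary}
\begin{proof}
The closure $Y$ of this union of orbits is invariant, and $U\cap Y=Z$. By lemma~\ref{restrict}(2), an exchange model of $\cg$ would give one of $\cg_Z$.
\end{proof}

\subsection*{Main theorem}
\begin{theorem}\label{main}
Let $K$ be a field and $A$ one of the following algebras:
\begin{itemize}
\item[(i)] $K[\FIM(X)]$, with $|X|\geq 2$;
\item[(ii)] $\Lab(m,n)$, with $m,n\geq 2$;
\item[(iii)] $K[(\mathbb{Z}/2)\wr\Gamma]$, where $\mathrm{char}(K)\neq 2$ and $\Gamma$ has a non-abelian free subgroup.
\end{itemize}
If $\varphi:A\to R$ is a homomorphism to an exchange ring, then the monoid homomorphism $V(\varphi)$ has no left inverse. In particular it is not an isomorphism.
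\end{theorem}
\begin{proof}
In each case $A$ is a Steinberg algebra, and it is enough to show that its groupoid has no exchange model. We apply corollary~\ref{criterion}, by encoding the configurations $x$ of a free group $F$ of rank two.

(i) By \cite{Munn} and \cite{Steinberg}, $A$ is the Steinberg algebra of the following groupoid. Its units are the subtrees $T$ of the Cayley graph of the free group on $X$ which contain $1$. There is one arrow between $T$ and $p^{-1}T$ for each $p\in T$. Choose distinct letters $a,c\in X$, let $F=\langle a^2,c\rangle$ and put
$$T_x=F\cup\{hac^k \mid h\in F,\ k\geq 0\}\cup\{hac^ka \mid k\geq 1,\ h\in x^k\}\,.$$
This is the tree $F\cup Fa$ with a ray attached at each point of $Fa$, and with leaves attached to the rays as prescribed by $x$. The map $x\mapsto T_x$ is continuous and injective, and $h^{-1}T_x=T_{x\cdot h}$ for $h\in F$. The vertices of degree four in $T_x$ are exactly the elements of $F$. So the set $Z$ of all $T_x$ satisfies C1) and C2), with $U$ the set of trees containing $a^{\pm1}$ and $c^{\pm1}$.

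(ii) By \cite{AE}, $A$ is the Steinberg algebra of the universal dynamical system of type $(m,n)$ of \cite{AEK}. The space of this system has two clopen parts, one of which consists of $n$ copies, and also of $m$ copies, of the other. By lemma~\ref{restrict}(2) we may restrict the groupoid to the latter part, where it has the following description. A unit is a rooted directed tree in which the outgoing edges at each vertex are numbered $1,\ldots,n$ and the incoming edges are numbered $1,\ldots,m$. The arrows are the changes of root. We say that an edge has {\em label} $(i,j)$ if it has number $i$ at its source and number $j$ at its target.

Consider the graph with two vertices $v$ and $v'$, a loop at $v$ with label $(1,1)$, and edges $v\to v'$ and $v'\to v$ with label $(2,2)$. Let $F$ be its fundamental group, which we identify with the set of lifts of $v$ to the universal cover. We enlarge this cover to a tree $T_x$, rooted at $1\in F$, in three steps:
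\begin{itemize}
\item[-] at the lift of $v'$ which follows $h\in F$, attach an outgoing ray with labels $(1,1)$ and new vertices $v_1(h),v_2(h),\ldots$;
\item[-] attach an incoming edge with label $(1,2)$ to $v_1(h)$ and to $v_2(h)$, and also to $v_{2k+2}(h)$ whenever $h\in x^k$;
\item[-] repeatedly supply each missing outgoing edge of number $i$ with label $(i,1)$, and each missing incoming edge of number $j$ with label $(2,j)$, always using new vertices.
\end{itemize}
The last step creates no label $(1,2)$. Hence the elements of $F$ are exactly the vertices at which there starts a directed path with labels $(2,2)$, $(1,1)$, $(1,1)$ whose last two vertices both receive an edge with label $(1,2)$. This is a clopen condition on the root. Since $x\mapsto T_x$ is continuous, injective and equivariant, C1) and C2) follow.

(iii) Since $\mathrm{char}(K)\neq 2$, the Fourier transform identifies $A$ with the Steinberg algebra of the translation action of $\Gamma$ on the space of its subsets. Choose a free subgroup $F\ast\langle c\rangle\subseteq\Gamma$ of rank three and put
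$$T_x=F\cup Fc\cup\{hc^{2k+1} \mid k\geq 1,\ h\in x^k\}\,.$$
Both $p$ and $pc$ lie in $T_x$ if and only if $p\in F$. So C1) and C2) hold, with $U$ the set of subsets containing $1$ and $c$.
\end{proof}
\begin{corollary}\label{dichotomy}
For a set $X$ and a field $K$, the following are equivalent:
\begin{itemize}
\item[(1)] $|X|\leq 1$;
\item[(2)] some universal localization of $K[\FIM(X)]$ is an exchange ring, and the localization map induces an isomorphism on $V$;
\item[(3)] some homomorphism from $K[\FIM(X)]$ to an exchange ring induces a split injection on $V$.
\end{itemize}
\end{corollary}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial for $X=\emptyset$, and for $|X|=1$ it is the theorem of Ara and Goodearl~\cite{AG}. The implication $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$ is theorem~\ref{main}(i).
\end{proof}

\appendix
\section{A computation in ordered free groups}\label{app}
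This appendix contains the two group-theoretic lemmas used in theorem~\ref{bernoulli}. Given elements $t,u,\psi$ of a group, we write $g'=\psi g\psi^{-1}$ and put
\begin{equation}\label{words}
\alpha=tu^{-1},\qquad \beta=u\,(u')^{-1},\qquad \gamma=t'\,(u')^{-2}\,u\,t^{-1}\,.
\end{equation}
\begin{lemma}\label{triple}
For every bi-invariant total order on the free group $\langle a_1,a_2,a_3\rangle$, there are elements $t,u,\psi$, freely generating a subgroup, such that $u,\alpha,\beta,\gamma>1$.
\end{lemma}
\begin{proof}
After inverting and exchanging generators, we may assume that $a_2>a_1>1$. Conjugation by $a_2$ increases one of the positive elements $a_1$ and $a_2a_1^{-1}$, and decreases the other. So for each $\epsilon=\pm1$ there is $s_\epsilon\in\{a_1,a_2a_1^{-1}\}$ such that
$$d_\epsilon=s_\epsilon^{-1}\,a_2^{\epsilon}\,s_\epsilon\,a_2^{-\epsilon}>1\,.$$
Let $d$ be the smaller of $d_1$ and $d_{-1}$. After inverting $a_3$ if necessary, we have $a_3da_3^{-1}<d$. The element $u=d\,a_3d^{-1}a_3^{-1}$ then satisfies $1<u<d$. It does not commute with $a_2$, so we can choose $\psi=a_2^\epsilon$ such that $u'<u$. Put $s=s_\epsilon$ and $t=su$.

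We have $\alpha=s>1$ and $\beta>1$. The element $\gamma=s'(u')^{-1}s^{-1}$ is conjugate to $d_\epsilon(u')^{-1}$, which is larger than $1$ because $u'<u<d_\epsilon$. Finally, $t,u,\psi$ generate the group $\langle a_1,a_2\rangle\ast\langle a_3da_3^{-1}\rangle$. This group is free of rank three, so they form a basis of it.
\end{proof}
\begin{lemma}\label{product}
For every $n\geq 1$, the free group $\langle t,u,\psi\rangle$ has a right action on a finite set, with a point $p_n$, such that:
\begin{itemize}
\item[(1)] $t$ acts trivially and the $u$-orbit of $p_n$ has $n$ elements;
\item[(2)] $tu^{-n}$ is a non-empty product of conjugates of $\alpha$, $\beta$ and $\gamma$, each of which fixes $p_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Take the set of pairs $(i,j)$ with $1\leq i\leq n$ and $0\leq j<i$. Let $t$ act trivially and let $u$ add $1$ to $j$ modulo $i$. Let $\psi$ act by any permutation such that $(i,j)\psi=(i+1,j)$ for $i<n$. Put $p_i=(i,0)$. Then (1) holds.

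We prove by induction on $i\leq n$ that $tu^{-i}$ is a non-empty product of conjugates of $\alpha,\beta,\gamma$ which fix $p_i$. For $i=1$ we have $tu^{-1}=\alpha$, which fixes $p_1$.

Let $i<n$ and put $\lambda_j=u^j(u')^{-j}$. For $0\leq j\leq i-1$ the element $\lambda_j$ fixes $p_i$. Since $\lambda_0=1$ and $\lambda_{j+1}\lambda_j^{-1}=u^j\beta u^{-j}$, the element $\lambda_{i-1}$ is a (possibly empty) product of conjugates of $\beta$ which fix $p_i$. Now consider the identity
$$\psi\,(tu^{-(i+1)})\,\psi^{-1}=\gamma\cdot tu^{-i}\cdot\lambda_{i-1}\,.$$
Its left-hand side fixes $p_i$, as do $tu^{-i}$ and $\lambda_{i-1}$. Hence $\gamma$ fixes $p_i$ too. By the induction hypothesis, the right-hand side is a product of the required form at $p_i$. Since $p_i\psi=p_{i+1}$, conjugation by $\psi^{-1}$ gives the claim for $i+1$.
\end{proof}

\end{document}
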